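\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\MLPD}{\textup{MLPD}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\pw}{\operatorname{pw}}

\title{\textbf{Approximating minimum length path decompositions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length of a path decomposition is its number of bags. Dereniowski, Kubiak and Zwols proved that a shortest path decomposition of width at most $k$ can be found in polynomial time for $k\le 3$, and that the problem is NP-hard for every $k\ge4$. They asked how well it can be approximated, and how width can be traded for length.

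We show that for every $k\ge 4$ the best polynomial-time approximation ratio lies between two absolute constants greater than $1$, unless $\mathrm{P}=\mathrm{NP}$. We give an algorithm, running in linear time for every fixed $k$, that finds a path decomposition of width at most $k$ and at most twice the minimum length. If the bags may be larger by a factor $\alpha$, the factor $2$ improves to $2/\alpha$, up to rounding. In the other direction, there is a constant $\delta>0$ such that approximation within $1+\delta$ is NP-hard for every fixed $k\ge4$, even if the width may be exceeded by about $k/5$.

Our reduction also shows that, under the Exponential Time Hypothesis, the known $2^{O(n/\log n)}$ exact algorithm is optimal for every $k\ge4$. This was previously known for $k\ge16$.
\end{abstract}

\section{Introduction}

Pathwidth \cite{RS} judges a path decomposition by its largest bag. For every fixed $k$, a decomposition of width at most $k$ can be found in linear time if one exists \cite{Bod,BK}. A second criterion is the number of bags, called the \emph{length}. It was considered by Brandenburg and Herrmann \cite{BH} in connection with the duration of a graph search. Dereniowski, Kubiak and Zwols \cite{DKZ} studied the problem $\MLPD_k$ of finding a shortest path decomposition of width at most $k$. They showed that it is solvable in polynomial time for $k\le3$ and NP-hard for every $k\ge4$.

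Later work has concerned exact solutions. Li, Moataz, Nisse and Suchan \cite{LMNS} studied the analogous problem for tree decompositions. Bodlaender and Nederlof \cite{BN} solved both problems in time $2^{O(n/\log n)}$ for fixed $k$, and showed that this is optimal for $k\ge39$ under the Exponential Time Hypothesis (ETH). Bodlaender and van der Zanden \cite{BZ} lowered $39$ to $16$.

In this paper we take up the problem, posed in \cite{DKZ}, of finding decompositions whose width and length are provably close to the optimum. The obvious guarantee is weak: a decomposition of width $k$ needs at least $n/(k+1)$ bags, and $n$ bags are enough, which gives the ratio $k+1$. To our knowledge, no ratio independent of $k$ was known, and an approximation scheme had not been ruled out for any fixed $k$. We obtain the ratio $2$ for all $k$, and we rule out an approximation scheme for all $k\ge4$.

\subsection{Applications}

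Two interpretations from \cite{DKZ} show what the length measures. In the first, vertices are jobs, adjacent jobs must overlap in time, and a bag lists the jobs running during one time unit. A decomposition of width $k$ is then a schedule on $k+1$ processors, and its length is the makespan. Our algorithm approximates the makespan within a factor $2$ without using an additional processor. In the second, a bag lists the vertices occupied by searchers in one round of a monotone node search. Our algorithm then finds a strategy for a given team of searchers that takes at most twice the minimum number of rounds.

\subsection{Preliminaries}

Graphs are simple and non-empty, and $n$ is the number of vertices.

\begin{definition}
A \emph{path decomposition} of $G$ is a sequence $\cP=(X_1,\dots,X_l)$ of subsets of $V(G)$, called \emph{bags}, such that the bags containing any given vertex form a non-empty interval, and the ends of every edge lie in a common bag. Its \emph{width} is $\max_i|X_i|-1$ and its \emph{length} is $l$.
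\end{definition}

The pathwidth $\pw(G)$ is the least width of a path decomposition of $G$. For $k\ge\pw(G)$, we write $\ell_k(G)$ for the least length of a path decomposition of width at most $k$. We use the following standard facts without further comment.

\begin{observation}
Every clique is contained in some bag. If a connected subgraph meets $X_i$ and $X_j$, then it meets every bag between them. Hence a connected subgraph that avoids $X_t$ occurs only before $X_t$ or only after $X_t$.
\end{observation}

For a binary word $w$, let $\overline{w}$ be its bitwise complement and $w^R$ its reversal. The length of a longest common subsequence of $v$ and $w$ is denoted by $\lcs(v,w)$. A word is \emph{balanced} if it has equally many zeros and ones.

\subsection{Overview of the results and organization of the paper}

Table~\ref{tbl} shows the resulting classification.

\begin{table}[htb]
\centering
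\begin{tabular}{l|c|c}
 & \textbf{Achievable ratio} & \textbf{NP-hard ratio}\\ \hline
$k\le3$ & $1$ \cite{DKZ} & --\\
$k\ge4$ & $2$ (Theorem~\ref{thm:alg}) & $1+\delta$ (Theorem~\ref{thm:hard})
\end{tabular}
\caption{Approximability of $\MLPD_k$. The constant $\delta>0$ does not depend on $k$.}
\label{tbl}
\end{table}

Section~\ref{sec:hard} proves the lower bounds. As in \cite{DKZ}, we let chains of $3$- and $4$-cliques absorb the edges of paths that are confined between $5$-cliques. As in \cite{BN,BZ}, we use chains of cliques to spell words of logarithmic length. In our construction two chains absorb each other's edges, so that a short decomposition yields a long common subsequence of two words. A code that corrects insertions and deletions then makes every mistake expensive.

Sections~\ref{sec:cost} and~\ref{sec:dp} give the algorithm. In Section~\ref{sec:cost} we define a cost of a decomposition whose minimum determines $\ell_k(G)$ within a factor $2$. In Section~\ref{sec:dp} we show that this cost, unlike the length, can be minimized exactly in linear time. The proof lets one side of a separation wait at a narrow place while the other side advances. This idea underlies the typical sequences of Bodlaender and Kloks \cite{BK} and the Dealternation Lemma of Boja\'nczyk and Pilipczuk \cite{BP}. Those results preserve the width, and we have to preserve the cost as well.

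\section{$\MLPD_k$ is hard to approximate for $k\ge4$}\label{sec:hard}

The main result of this section is the following.

\begin{theorem}\label{thm:hard}
There is a constant $\delta>0$ with the following property. Fix $k\ge4$ and let $s=\max\{0,\lfloor k/5\rfloor-1\}$. Given a graph $G$ with $\pw(G)\le k$ and an integer $L$, it is NP-hard to distinguish between
\[
\ell_k(G)\le L\qquad\text{and}\qquad \ell_{k+s}(G)>(1+\delta)L .
\]
For $k\ge5$ this holds even for connected $G$.
\end{theorem}

Most of the work concerns $k=4$. By a \emph{formula} we mean a conjunction of clauses, each with at most three literals on distinct variables, in which every variable occurs in at least one and at most five clauses. We use the following form of the PCP theorem.

\begin{theorem}[{see Feige \cite{Feige}}]\label{thm:pcp}
There is a constant $\varepsilon>0$ such that it is NP-hard to distinguish satisfiable formulas from formulas in which every assignment falsifies at least an $\varepsilon$ fraction of the clauses.
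\end{theorem}

\subsection{The construction}

Let $\varphi$ be a formula with $M\ge2$ clauses. Its clauses and variables are called \emph{symbols}; there are at most $4M$ of them. We first encode the symbols, using the usual greedy construction of a code for insertions and deletions (compare \cite{SZ}).

\begin{lemma}\label{lem:code}
In polynomial time one can assign to each symbol $\sigma$ a balanced word $u(\sigma)$ of length $m=O(\log M)$ so that, for all $\sigma\ne\sigma'$,
\[
\lcs\bigl(u(\sigma),u(\sigma')\bigr)<0.95\,m
\qquad\text{and}\qquad
\lcs\bigl(u(\sigma),u(\sigma')^R\bigr)<0.95\,m .
\]
\end{lemma}
\begin{proof}
Let $m$ be the least positive multiple of $20$ with $2^{m/3}\ge 8M(m+1)$. A word $v$ of length $m$ with $\lcs(u,v)\ge0.95m$ arises from $u$ by deleting $m/20$ letters and inserting $m/20$ letters. For fixed $u$ there are at most $\binom{m}{m/20}^2 2^{m/20}\le2^{2m/3}$ such words, because the binary entropy of $1/20$ is less than $0.29$. There are at least $2^m/(m+1)$ balanced words. Repeatedly select a remaining balanced word $u$, and discard every $v$ with $\lcs(u,v)\ge0.95m$ or $\lcs(u^R,v)\ge0.95m$. This selects at least $2^{m/3}/(2(m+1))\ge4M$ words. The time is polynomial since $2^m$ is polynomial in $M$.
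\end{proof}

For a sequence $\tau$ of symbols, $u(\tau)$ is the concatenation of their codewords.

A \emph{chain} with pattern $(c_1,\dots,c_t)$ is a union of cliques $C_1,\dots,C_t$ with $|C_i|=c_i$, where consecutive cliques share exactly one vertex and all other pairs are disjoint. The shared vertices are the \emph{attachments}, and the other vertices are \emph{private}. In this section the word ``clique'' always refers to one of the cliques $C_i$ of a chain. Let $r=800$, and define the patterns
\[
J=(4,4),\qquad
\Pi_0=(\underbrace{2,2,\dots,2}_{r\text{ twos}}),\qquad
\Pi_1=(\underbrace{3,4,3,4,\dots,4,3}_{r\text{ threes}}).
\]
For a binary word $w=w_1\cdots w_t$, let $H(w)$ be the chain with pattern
\[
J\;\Pi_{w_1}\;J\;\Pi_{w_2}\;\cdots\;J\;\Pi_{w_t}\;J .
\]
We call its parts \emph{joints}, \emph{$0$-pieces} and \emph{$1$-pieces}. Let $\widehat H(w)$ be the chain obtained from $H(w)$ by adding a $5$-clique at each end. Cliques of size at least $3$ are \emph{big}, and the edges of the $0$-pieces are \emph{thin}.

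For a variable $x$, let $A_x$ list the clauses containing the literal $x$, and let $B_x$ list those containing $\neg x$. The graph $G$ is the disjoint union of the following chains.
\begin{itemize}
\item For each variable $x$, the \emph{frame} $F_x=\widehat H\bigl(u(A_x\,x\,B_x)\bigr)$.
\item The \emph{tiles}. The tile with label $\tau$ is $H\bigl(\overline{u(\tau)}\bigr)$. For each variable $x$ there is one tile with label $A_x\,x$ and one with label $x\,B_x$. For each clause $C$ there are $|C|-1$ tiles with label $C$, where $|C|$ is the number of literals.
\item The \emph{reservoir} $\widehat H(1^z)$, where $z$ is the number of $0$-pieces in all tiles.
\end{itemize}
Let $L$ be the number of big cliques. Both $L$ and $|V(G)|$ are $O(Mm)$, and $\pw(G)=4$.

\begin{observation}\label{obs:five}
Let $X$ be a set of at most five vertices of $G$.
\begin{enumerate}
\item[(i)] $X$ contains at most one big clique and at most four thin edges.
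\item[(ii)] If $X$ contains a clique of size at least $4$ and a thin edge, then this edge is the first or the last one of its piece.
\item[(iii)] If $X$ contains a triangle $T$ and a thin edge $e$, then $X$ is the disjoint union of $T$ and $e$.
\end{enumerate}
\end{observation}
\begin{proof}
Two cliques share at most one vertex, and a triangle meets no other triangle and no thin edge. The thin edges form a forest. In (ii), the edge must meet the clique.
\end{proof}

\subsection{From assignments to decompositions}

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $\ell_4(G)\le L$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. If $x$ is true, give $F_x$ the tile $A_x\,x$, followed by one tile for each clause of $B_x$. If $x$ is false, give $F_x$ one tile for each clause of $A_x$, followed by the tile $x\,B_x$. A clause $C$ supplies one tile for each of its false literals, so its $|C|-1$ tiles are enough. The words of the tiles given to $F_x$ concatenate to the complement of the word of $F_x$. Thus the pieces of $F_x$ are paired, in order, with the pieces of its tiles, and each pair consists of a $0$-piece and a $1$-piece.

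We traverse $F_x$ and the sequence of its tiles side by side, finishing each tile before starting the next. The first and the last bag are the two $5$-cliques of $F_x$. In a pair of pieces, the $i$-th triangle and the $i$-th thin edge form one bag. Every $4$-clique forms a bag together with the current attachment of the other chain, if that chain is started and unfinished. All these bags have at most five vertices. An attachment stays in the bags from the first of its two cliques to the second, and every other vertex is in one bag.

The unused tiles are traversed alongside the reservoir in the same way. Each of their $0$-pieces is paired with the next unused $1$-piece of the reservoir. The big cliques of unpaired $1$-pieces are treated like the $4$-cliques above.

Concatenating these sequences gives a path decomposition of $G$ of width $4$, with one bag for each big clique.
\end{proof}

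\subsection{From decompositions to assignments}

Let $(X_1,\dots,X_l)$ be a path decomposition of $G$ of width at most $4$. For each big clique, choose one bag containing it and call this bag its \emph{home}. By Observation~\ref{obs:five}(i) the homes are distinct, so $l=L+\mu$ with $\mu\ge0$. A thin edge is \emph{lost} if no home contains it. At most $4\mu$ edges are lost.

Fix a frame $F=F_x$, and let $X_a$ and $X_b$ be the homes of its left and right $5$-cliques. Reversing the decomposition if necessary, we assume $a<b$. These two bags contain nothing else. Removing one $5$-clique from $F$ leaves it connected, so the vertices of $F$ outside the two $5$-cliques occur only strictly between $X_a$ and $X_b$. Every other component of $G$ avoids $X_a$ and $X_b$. It therefore occurs either only between them, in which case we say that it is \emph{inside} $F$, or only outside them.

The frame $F$ meets all of $X_a,\dots,X_b$, so none of these bags contains a $5$-clique of another component. Hence only tiles are inside $F$. For the same reason the intervals of different frames are disjoint, and so each tile is inside at most one frame.

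Call a bag $X_t$ with $a<t<b$ \emph{shared} if it is the home of a triangle and contains a thin edge. By Observation~\ref{obs:five}(iii), it consists of exactly these two cliques.

\begin{lemma}\label{lem:shared}
One of the two cliques in a shared bag belongs to $F$, and the other belongs to a tile inside $F$.
\end{lemma}
\begin{proof}
Let $X_t$ be shared. Since $F$ meets $X_t$, at least one of the two cliques belongs to $F$. Suppose that both do, and let $C$ be the left one. They lie in different pieces, so there is a joint between them. Let its cliques be $Q_1$ and $Q_2$ from left to right, with homes $X_{t_1}$ and $X_{t_2}$. The private vertices of $Q_1$ and $Q_2$, together with their common vertex, form a connected set that avoids $X_t$. So $t_1$ and $t_2$ are on the same side of $t$. The argument below is symmetric under reversing both $F$ and the decomposition, so we assume $t_1,t_2<t$.

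Let $P$ be the union of the cliques of $F$ to the left of $C$. It is connected, it avoids $Q_1\cup Q_2$, and it meets $X_a$ and $X_t$. Hence it meets $X_{t_1}$ and $X_{t_2}$.

If $t_1<t_2$, take a path from the right attachment of $C$ to a private vertex of $Q_1$ that avoids $P$ and $Q_2$. It meets $X_{t_1}$ and $X_t$, hence also $X_{t_2}$, and so $|X_{t_2}|\ge6$. If $t_2<t_1$, take a path from a private vertex of $Q_2$ to the right $5$-clique that avoids $P$ and $Q_1$. It meets $X_{t_2}$ and $X_b$, hence also $X_{t_1}$, and so $|X_{t_1}|\ge6$. Both cases are impossible.
\end{proof}

Orient each tile inside $F$ so that the home of its first clique precedes the home of its last clique. Order these tiles by the homes of their first cliques, and let $g$ be the concatenation of their words, each read in its orientation. Let $w=u(A_x\,x\,B_x)$ be the word of $F$. By Lemma~\ref{lem:shared}, each shared bag determines a position of $w$ and a position of $g$, and these positions hold opposite bits.

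\begin{lemma}\label{lem:monotone}
If the shared bags are read from left to right, then their positions in $w$ are non-decreasing, and so are their positions in $g$.
\end{lemma}
\begin{proof}
Let $X_t$ be shared, and let $C$ be its clique in $F$. The two components of $F-C$ avoid $X_t$. The left one meets $X_a$ and the right one meets $X_b$. So the pieces of $F$ to the left of the piece of $C$ occur only before $X_t$. This proves the statement for $w$.

Let $C'$ be the other clique in $X_t$, and let $H$ be its tile. Each of the two components of $H-C'$ avoids $X_t$ and contains an end clique of $H$. Suppose that the homes of both end cliques are on the same side of $X_t$, and let $Q$ be the end clique whose home is nearer to $X_t$. This home contains $Q$ and a vertex of $F$. It also meets the connected set formed by $C'$ and the component of $H-C'$ not containing $Q$. It thus has six vertices, a contradiction.

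Therefore the first component of $H-C'$ occurs only before $X_t$, and the second only after it. Let $X_{t'}$ be a later shared bag. If it uses the tile $H$, then it cannot use an earlier piece of $H$. If it uses another tile $H'$, then $H'$ avoids $X_t$ and so occurs only after $X_t$. Since the first clique of $H$ occurs before $X_t$, the tile $H'$ follows $H$ in our order.
\end{proof}

Call $x$ \emph{good} if $F_x$ and the tiles inside it together have at most $m$ lost edges.

\begin{lemma}\label{lem:good}
If $x$ is good, then $F_x$ has inside it a tile with label $C$ for every clause $C$ in $A_x$, or a tile with label $C$ for every clause $C$ in $B_x$.
\end{lemma}
\begin{proof}
The word $w$ consists of $q\le6$ blocks of length $m$, each a codeword. The word $\overline g$ consists of some number $q'\ge0$ of blocks, each a codeword or a reversed codeword. All blocks are balanced, so $F_x$ and the tiles inside it have $(q+q')m/2$ $0$-pieces in total. By Observation~\ref{obs:five}(ii), an edge of such a piece other than its first and last edge is either lost or contained in a shared bag. For each of these edges that is not lost, select one shared bag containing it.

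The selected bags are the edges of a bipartite multigraph between the positions of $w$ and those of $g$. It has at least $(r-2)(q+q')m/2-m$ edges. Its maximum degree is at most $r$, since a piece has $r$ thin edges or $r$ triangles. By K\H{o}nig's edge-colouring theorem, it has a matching containing at least a $1/r$ fraction of its edges. By Lemma~\ref{lem:monotone}, this matching is a common subsequence of $w$ and $\overline g$. Thus
\[
\min\{q,q'\}\,m\;\ge\;\lcs(w,\overline g)\;\ge\;\frac{(q+q')m}{2}-\frac{(q+q'+1)m}{r}.
\]
It follows that $|q-q'|/2\le(13+|q-q'|)/r$, and so $q'=q$.

Fix a longest common subsequence of $w$ and $\overline g$. It misses at most $d=13m/r$ positions of $w$. Consider the $i$-th block of $w$, and suppose that $\nu\ge1$ of its positions are matched into the first $i-1$ blocks of $\overline g$. Then so are all matched positions in the first $i-1$ blocks of $w$. Hence $(i-1)m-d+\nu\le(i-1)m$, that is, $\nu\le d$. In the same way, at most $d$ of its positions are matched into later blocks. The $i$-th blocks of $w$ and $\overline g$ therefore have a common subsequence of length at least $m-3d>0.95m$. By Lemma~\ref{lem:code}, they encode the same symbol.

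So the labels of the tiles inside $F_x$ contain each symbol of $A_x\,x\,B_x$ exactly once, and no other symbol. The label containing $x$ is $A_x\,x$ or $x\,B_x$. The other labels contain no variable, so they are single clauses. They cover $B_x$ in the first case and $A_x$ in the second.
\end{proof}

\begin{lemma}\label{lem:no}
If $\ell_4(G)=L+\mu$, then some assignment falsifies at most $20\mu/m$ clauses of $\varphi$.
\end{lemma}
\begin{proof}
Take a decomposition of length $L+\mu$. Each lost edge counts for at most one frame, so at most $4\mu/m$ variables are not good. Give these variables arbitrary values. By Lemma~\ref{lem:good}, each good variable $x$ can be given a value such that, whenever its literal in a clause $C$ is false, a tile with label $C$ is inside $F_x$. There are only $|C|-1$ such tiles, and each is inside at most one frame. Hence every clause whose variables are all good is satisfied. At most $5\cdot4\mu/m$ clauses remain.
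\end{proof}

\subsection{Larger widths}

For integers $c\ge1$ and $h\ge0$, form $G_{c,h}$ from $G$ as follows. Replace each vertex by $c$ pairwise adjacent copies, join all copies of adjacent vertices, and add $h$ vertices adjacent to all other vertices.

\begin{lemma}\label{lem:blowup}
If $5c+h-1\le k'\le6c+h-2$, then $\ell_{k'}(G_{c,h})=\ell_4(G)$.
\end{lemma}
\begin{proof}
Given a decomposition of $G$ of width $4$, replace each vertex by its copies and add the $h$ new vertices to every bag. The resulting bags have at most $5c+h$ vertices.

Conversely, let $(X_i)$ be a decomposition of $G_{c,h}$ of width at most $k'$. Let $Y_i$ consist of those $v\in V(G)$ for which $X_i$ contains all copies of $v$ and all $h$ new vertices. The indices $i$ with $v\in Y_i$ form an intersection of intervals, hence an interval. The copies of a vertex, or of both ends of an edge, form a complete subgraph together with the new vertices, and so lie in a common bag with them. Thus $(Y_i)$ is a path decomposition of $G$. If $Y_i\neq\emptyset$, then $c|Y_i|+h\le6c+h-1$, so $|Y_i|\le5$.
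\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\varphi$ is satisfiable, then $\ell_4(G)\le L$ by Lemma~\ref{lem:yes}. If every assignment falsifies at least $\varepsilon M$ clauses, then $\ell_4(G)\ge L+\varepsilon Mm/20$ by Lemma~\ref{lem:no}. As $L=O(Mm)$, the latter exceeds $(1+\delta)L$ for an absolute constant $\delta>0$. Theorem~\ref{thm:pcp} now gives the case $k=4$.

For $k\ge5$, let $c=\lfloor k/5\rfloor$ and $h=k+1-5c\ge1$. Then $G_{c,h}$ is connected, $k=5c+h-1$ and $k+s=6c+h-2$. Apply Lemma~\ref{lem:blowup} with $k'=k$ and with $k'=k+s$.
\end{proof}

\begin{corollary}
Fix $k\ge4$. An algorithm for $\MLPD_k$ with running time $2^{o(n/\log n)}$ would refute ETH.
\end{corollary}
\begin{proof}
By \cite{IPZ}, it suffices to solve 3-SAT with $M$ clauses in time $2^{o(M)}$. Replace each variable with several occurrences by one new variable per occurrence, and link the new variables by a cycle of implications. This gives a formula in our sense with $O(M)$ clauses. By Lemmas~\ref{lem:yes}, \ref{lem:no} and~\ref{lem:blowup}, it is satisfiable if and only if the graph constructed above has a decomposition of width at most $k$ and length at most $L$. That graph has $O(M\log M)$ vertices.
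\end{proof}

\section{A cost that determines the length within a factor two}\label{sec:cost}

The rest of the paper proves the following theorem. For $s=0$ it gives a $2$-approximation of $\MLPD_k$.

\begin{theorem}\label{thm:alg}
There is an algorithm that, given a graph $G$ and integers $k,s\ge0$, runs in time $2^{2^{O(k)}}n$ and either concludes that $\pw(G)>k$, or constructs a path decomposition of $G$ of width at most $k+s$ and length at most
\[
\left\lceil\frac{2(k+1)}{k+1+s}\,\ell_k(G)\right\rceil .
\]
\end{theorem}

From now on $K=k+1$. Let $\cP=(X_1,\dots,X_l)$ be a path decomposition of width at most $k$. Its \emph{cuts} are the sets $Z_i=X_i\cap X_{i+1}$ for $0\le i\le l$, where $X_0=X_{l+1}=\emptyset$. A vertex $v$ \emph{enters} in the first bag $X_{\alpha(v)}$ that contains it, and \emph{leaves} in the last such bag $X_{\beta(v)}$. These are the two \emph{events} of $v$, and $\alpha(v)$ and $\beta(v)$ are their \emph{times}. We \emph{charge} the entry of $v$ to the cut $Z_{\alpha(v)-1}$ and its departure to the cut $Z_{\beta(v)}$.

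\begin{definition}
An event charged to a cut $Z$ costs $1/(K-|Z|)$. The \emph{cost} of $\cP$ is the total cost of its events:
\[
\Phi(\cP)=\sum_{v\in V(G)}\left(\frac1{K-|Z_{\alpha(v)-1}|}+\frac1{K-|Z_{\beta(v)}|}\right).
\]
\end{definition}

The denominators are positive, since in each case the cut is a proper subset of a bag. A bag in which no event takes place is \emph{idle}. An idle bag equals both adjacent cuts, so deleting it changes neither the cost nor the relative order of the events.

\begin{lemma}\label{lem:upper}
$\Phi(\cP)\le2l$.
\end{lemma}
\begin{proof}
At most $K-|Z_{i-1}|$ vertices enter in $X_i$, so their entries cost at most $1$ in total. The same holds for the departures.
\end{proof}

The converse is a rounding argument in the style of the Next Fit rule for bin packing.

\begin{lemma}\label{lem:round}
Let $K'\ge K$ be an integer. By merging consecutive bags of $\cP$, one can obtain in time $O(Kl)$ a path decomposition with bags of size at most $K'$ and length at most $\lceil\Phi(\cP)K/K'\rceil$.
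\end{lemma}
\begin{proof}
Going from left to right, divide the bags into maximal groups whose unions have at most $K'$ vertices. The unions form a path decomposition.

Let $X_p,\dots,X_{q-1}$ be a group other than the last, so that $|X_p\cup\dots\cup X_q|>K'$. Let $Z_i$ be a smallest cut among $Z_p,\dots,Z_{q-1}$, and let $z=|Z_i|$. Every vertex of $(X_p\cup\dots\cup X_q)\setminus Z_i$ either leaves in one of $X_p,\dots,X_i$ or enters in one of $X_{i+1},\dots,X_q$. This event is charged to one of $Z_p,\dots,Z_{q-1}$, so it costs at least $1/(K-z)$. Hence the events charged to these cuts cost more than
\[
\frac{K'-z}{K-z}\ge\frac{K'}{K}.
\]
Different groups use different cuts. So the number of groups is less than $1+\Phi(\cP)K/K'$.
\end{proof}

\section{Minimizing the cost in linear time}\label{sec:dp}

The main result of this section is the following.

\begin{theorem}\label{thm:mincost}
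In time $2^{2^{O(k)}}n$ one can either conclude that $\pw(G)>k$, or construct a path decomposition of $G$ that has at most $2n$ bags and has minimum cost among all path decompositions of width at most $k$.
\end{theorem}

By \cite{Bod,BK}, in time $2^{O(k^3)}n$ we can find some path decomposition of width at most $k$, or conclude that there is none. Number the vertices $v_1,\dots,v_n$ in the order in which they enter this decomposition. Let $U_j=\{v_1,\dots,v_j\}$, and let $S_j$ be the set of vertices of $U_j$ with a neighbour outside $U_j$. For $j<n$, the set $S_j\cup\{v_{j+1}\}$ lies in the bag in which $v_{j+1}$ enters. Hence $|S_j|\le k$ for all $j$.

We show that in a suitable decomposition of minimum cost, the events of $U_j$ alternate with the remaining events only a bounded number of times, for all $j$ at once. We then build such a decomposition by inserting $v_1,\dots,v_n$ one by one.

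\subsection{Letting one side wait}

Let $V(G)$ be partitioned into sets $I,S,W$ with no edge between $I$ and $W$. For a decomposition $\cP$, put
\[
x_c=|Z_c\cap I|\qquad\text{and}\qquad y_c=|Z_c\cap W| .
\]
An interval $[p,q]$ of cut indices is \emph{quiet} if no vertex of $S$ has an event in $X_{p+1},\dots,X_q$. In that case the cuts $Z_p,\dots,Z_q$ and the bags between them all have the same intersection $S^*$ with $S$, and $|Z_c|=|S^*|+x_c+y_c$.

\begin{lemma}\label{lem:exchange}
Let $\cP$ have width at most $k$, and let $[p,q]$ be quiet, with $p<q$. Suppose that $y_p\le y_c$ and $x_q\le x_c$ for all $c\in[p,q]$. Replace $X_{p+1},\dots,X_q$ by the bags
\[
(X_i\setminus W)\cup(Z_p\cap W)\qquad(i=p+1,\dots,q),
\]
followed by the bags
\[
(X_i\setminus I)\cup(Z_q\cap I)\qquad(i=p+1,\dots,q).
\]
The result is a path decomposition of width at most $k$. Consider an event that took place in $X_{p+1},\dots,X_q$ and was charged to $Z_c$. The size of the cut to which it is charged decreases by $y_c-y_p$ if its vertex is in $I$, and by $x_c-x_q$ if its vertex is in $W$. All other events keep their costs. In particular, the cost does not increase.
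\end{lemma}
\begin{proof}
A vertex of $I$ occurs in the first list as it did in $X_{p+1},\dots,X_q$. It occurs throughout the second list if it is in $Z_q$, and nowhere in that list otherwise. The vertices of $W$ behave symmetrically, and the vertices of $S^*$ occur throughout both lists. So every vertex still occupies an interval. Every edge lies within $I\cup S$ or within $W\cup S$, and so is still covered. Since $|X_i\cap W|\ge y_i\ge y_p$ and $|X_i\cap I|\ge x_i\ge x_q$, both new bags with index $i$ have at most $|X_i|$ vertices.

The cuts along the first list are $(Z_c\setminus W)\cup(Z_p\cap W)$ for $c=p,\dots,q$. Those along the second list are $(Z_c\setminus I)\cup(Z_q\cap I)$ for $c=p,\dots,q$. These two sequences start with $Z_p$, end with $Z_q$, and agree at the junction of the lists. The events of $I$ take place in the first list and those of $W$ in the second. The statement on costs follows.
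\end{proof}

The lemma also applies with the roles of $I$ and $W$ exchanged.

\begin{lemma}\label{lem:common}
If $\cP$ has minimum cost, then every quiet interval contains an index at which both $x$ and $y$ attain their minima over that interval.
\end{lemma}
\begin{proof}
Within the interval, choose a minimizer $p$ of $y$ and a minimizer $q$ of $x$ with $|p-q|$ as small as possible. Suppose that $p\ne q$. By the symmetry between $I$ and $W$, we assume $p<q$. Then $y_q>y_p$, and $x_c>x_q$ for all $p\le c<q$. The first inequality shows that some vertex of $W$ enters in one of $X_{p+1},\dots,X_q$. This event is charged to a cut $Z_c$ with $p\le c<q$. By the second inequality, the operation of Lemma~\ref{lem:exchange} makes it strictly cheaper. This contradicts the minimality of the cost.
\end{proof}

\subsection{Canonical decompositions}

An \emph{inversion} is a pair consisting of an event of $v_i$ and an event of $v_j$, with $i<j$, such that the time of the former is at least the time of the latter. A decomposition of width at most $k$ is \emph{canonical} if it has no idle bags, has minimum cost, and has the fewest inversions subject to this. A decomposition without idle bags has length at most $2n$, so a canonical decomposition exists.

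Fix $j$. A bag is \emph{$j$-settled} if all its events belong to vertices of $U_j$. It is \emph{$j$-mixed} if it has events of vertices both inside and outside $U_j$. The \emph{$j$-parts} of a sequence of consecutive bags are its $j$-mixed bags and its maximal runs of consecutive $j$-settled bags. Let
\[
N=12K\cdot2^K .
\]

\begin{lemma}\label{lem:parts}
For every $j$, a canonical decomposition has at most $N$ $j$-parts.
\end{lemma}
\begin{proof}
Let $S=S_j$, $I=U_j\setminus S_j$ and $W=V(G)\setminus U_j$. We prove the following by downward induction on $h\le K+1$. If $[p,q]$ is quiet and $|Z_c|\ge h$ for all $c\in[p,q]$, then $X_{p+1},\dots,X_q$ has at most $3(2^{K+1-h}-1)$ $j$-parts. For $h=K+1$ there is no such interval.

Let $h\le K$, and let $c$ and $d$ be the first and the last index in $[p,q]$ at which the cut is smallest. By Lemma~\ref{lem:common}, the smallest cut size is $|S^*|+\min x+\min y$. So both $x$ and $y$ are minimal at $c$ and at $d$.

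If $c<d$, apply Lemma~\ref{lem:exchange} to $[c,d]$ and delete the idle bags. The cost does not increase. Among the events of $X_{c+1},\dots,X_d$, all those of $I$ now come strictly before all those of $W$. Since $I\subseteq U_j$, no such pair is now an inversion. Every other pair of events keeps its relative order, including ties. As the decomposition is canonical, the number of inversions cannot have decreased. Hence the events of $I$ in $X_{c+1},\dots,X_d$ already came strictly before those of $W$, and these bags have at most one $j$-part.

If $c>p$, the induction hypothesis with $h+1$ applies to $[p,c-1]$, and the bag $X_c$ adds at most one part. If $d<q$, it applies to $[d+1,q]$, and $X_{d+1}$ adds at most one part. The total is at most $2\cdot3(2^{K-h}-1)+3=3(2^{K+1-h}-1)$, as claimed.

Finally, at most $2k$ bags contain an event of $S$. The remaining bags form at most $2k+1$ quiet intervals. So the number of $j$-parts is at most $2k+(2k+1)\cdot3\cdot2^{K+1}\le N$.
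\end{proof}

\subsection{A dynamic programming algorithm}

When we insert a vertex, we do not yet know the final sizes of the cuts to which its events are charged. We therefore promise upper bounds on these sizes and keep track of the remaining room.

\begin{definition}
A \emph{$j$-plan} consists of the following.
\begin{itemize}
\item A path decomposition $(Y_1,\dots,Y_t)$ of $G[U_j]$. For $j=0$ it is the empty sequence.
\item For each bag $Y_i$, three \emph{promises} $a_i,b_i,c_i\in\{0,\dots,K\}$ such that
\begin{equation}\label{eq:promise}
|Y_{i-1}\cap Y_i|\le a_i,\qquad |Y_i|\le b_i,\qquad |Y_i\cap Y_{i+1}|\le c_i ,
\end{equation}
where $Y_0=Y_{t+1}=\emptyset$.
\item A division of the sequence into at most $N$ \emph{segments}. Each segment is either a single bag marked \emph{open}, or a non-empty run of consecutive bags marked \emph{closed}.
\end{itemize}
The \emph{price} of the plan is $\sum_{v\in U_j}\bigl(1/(K-a_{\alpha(v)})+1/(K-c_{\beta(v)})\bigr)$, where $1/0=\infty$.
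\end{definition}

An $n$-plan is a path decomposition of $G$ of width at most $k$ whose cost is at most its price. A $j$-plan is \emph{extended} by $v=v_{j+1}$ in three steps.
\begin{enumerate}
\item[\textbf{(E1)}] Insert at most two new open bags, between segments or at the ends. A new bag equals the cut at the place where it is inserted, and its promises are arbitrary.
\item[\textbf{(E2)}] Choose two open bags, possibly equal. Add $v$ to them and to all bags between them.
\item[\textbf{(E3)}] Mark some open bags as closed, and merge some adjacent closed segments.
\end{enumerate}
The extension is \emph{valid} if the result is a $(j+1)$-plan. A plan is \emph{reachable} if it arises from the empty plan by valid extensions.

\begin{lemma}\label{lem:reachable}
The minimum price of a reachable $n$-plan equals the minimum cost of a path decomposition of width at most $k$.
\end{lemma}
\begin{proof}
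It suffices to find a reachable $n$-plan with price $\Phi(\cP)$, where $\cP=(X_1,\dots,X_l)$ is canonical. For each $j$, keep the bags of $\cP$ that contain an event of $U_j$, and intersect them with $U_j$. Give the bag $X_i\cap U_j$ the promises $|Z_{i-1}|$, $|X_i|$ and $|Z_i|$. Let the $j$-mixed bags be the open segments, and let the maximal runs of $j$-settled bags of $\cP$ be the closed segments.

The omitted bags are idle in the restriction of $\cP$ to $U_j$. So we have a path decomposition of $G[U_j]$, in which the cuts next to $X_i\cap U_j$ are $Z_{i-1}\cap U_j$ and $Z_i\cap U_j$. Thus \eqref{eq:promise} holds, and by Lemma~\ref{lem:parts} this is a $j$-plan. For $j=n$ its price is $\Phi(\cP)$.

We check that each of these plans extends to the next. A bag $X_i$ containing an event of $v_{j+1}$ is not $j$-settled. If it is $j$-mixed, it is an open bag of the $j$-plan. Otherwise it was omitted. In that case its place is not inside a closed segment, because a closed segment consists of bags that are consecutive in $\cP$. Moreover, $X_i\cap U_j$ equals the cut at that place, so (E1) can insert it. Step (E2) then adds $v_{j+1}$. Every $j$-settled bag is also $(j+1)$-settled, so (E3) can produce the segments of the $(j+1)$-plan.
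\end{proof}

The \emph{signature} of a $j$-plan lists the following data for each segment, from left to right:
\begin{itemize}
\item whether the segment is open or closed;
\item the set of vertices of $S_j$ that occur in it;
\item the size of the cut at its right end;
\item for an open segment, the size of its bag and its three promises;
\item for a closed segment, its \emph{room}, which is the smallest slack in any of the inequalities \eqref{eq:promise} over its bags.
\end{itemize}
For each $j$ there are $2^{O(KN)}=2^{2^{O(k)}}$ signatures. An extension is described by its choices in (E1)--(E3), which refer only to segments and promises. There are $2^{O(N)}$ such descriptions.

\begin{lemma}\label{lem:signature}
The signature of a $j$-plan and the description of an extension determine whether the extension is valid, the signature of the result, and the increase in price.
\end{lemma}
\begin{proof}
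The size of a bag inserted in (E1) is the recorded size of a cut, or $0$ at an end. Its vertices from $S_j$ are those that occur in both neighbouring segments. The insertion leaves the cuts next to the old bags unchanged. It also leaves unchanged the bags in which the old vertices enter and leave, and hence the price.

In (E2), the vertex $v$ is added to whole segments. A closed segment that receives $v$ lies strictly between the two chosen open bags. So all its bags, and all cuts next to them, grow by one, and its room decreases by one. The other closed segments keep their room. The new sizes of the open bags and of the cuts between segments are known as well, so \eqref{eq:promise} can be checked. All neighbours of $v$ in $U_j$ belong to $S_j$. The edges at $v$ are thus covered exactly when each of these neighbours occurs in a segment that receives $v$. The increase in price is given by the promises of the two chosen bags.

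In (E3), the room of a newly closed bag is computed from its promises, its size and the sizes of the adjacent cuts. Merging segments takes the minimum of their rooms and the union of their vertex sets. Finally, $S_{j+1}\subseteq S_j\cup\{v\}$, so the new vertex sets are determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mincost}]
Build a directed graph with layers $0,\dots,n$, where layer $j$ consists of the possible signatures of $j$-plans. Its arcs are the valid extensions, weighted by the increase in price. By Lemma~\ref{lem:signature} this graph is well defined and can be built in time $2^{2^{O(k)}}n$. Its paths from the empty signature to layer $n$ correspond to the sequences of valid extensions that end in an $n$-plan, and the weight of a path is the price of that plan. All finite weights are multiples of $1/K!$ and at most $2$.

Find a shortest such path and carry out its extensions. We keep the bags in a linked list and record only the first and the last bag of each vertex, so each extension takes time depending only on $k$. The result has at most $2n$ bags. Its cost is at most its price, so it has minimum cost by Lemma~\ref{lem:reachable}.
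\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute a decomposition $\cP$ of minimum cost by Theorem~\ref{thm:mincost}. Lemma~\ref{lem:upper}, applied to a shortest decomposition of width at most $k$, gives $\Phi(\cP)\le2\ell_k(G)$. Now apply Lemma~\ref{lem:round} to $\cP$ with $K'=K+s$.
\end{proof}

\section{Conclusions and open problems}

For every $k\ge4$, the minimum length of a path decomposition of width $k$ can be approximated within a factor $2$ in linear time, and there is no approximation scheme unless $\mathrm{P}=\mathrm{NP}$. With the algorithm of \cite{DKZ} for $k\le3$, this determines the approximability of $\MLPD_k$ on general graphs up to an absolute constant. Several questions remain.

\begin{itemize}
\item[$\circ$] We have not determined the best ratio. Our constant $\delta$ is very small, and we do not know whether the ratio $2$ can be improved for large $k$.
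\item[$\circ$] How much larger must the bags be before the length $(1+\varepsilon)\ell_k(G)$ can be reached in polynomial time, for all fixed $k$ and $\varepsilon$? By Theorems~\ref{thm:hard} and~\ref{thm:alg}, the threshold factor lies between $6/5$ and $2$, unless $\mathrm{P}=\mathrm{NP}$.
\item[$\circ$] Our running time is doubly exponential in $k$. It cannot be made polynomial in $k$ unless $\mathrm{P}=\mathrm{NP}$, even if the width may be exceeded by a constant factor, because pathwidth is NP-hard to approximate within every constant \cite{Bonnet}. Is $2^{\mathrm{poly}(k)}n$ possible?
\item[$\circ$] Theorem~\ref{thm:hard} does not cover connected graphs with $k=4$, and neither of our main theorems covers tree decompositions. We leave the approximability of both variants open.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25(6):1305--1317, 1996.

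\bibitem{BK} H.~L. Bodlaender and T.~Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms} 21(2):358--402, 1996.

\bibitem{BN} H.~L. Bodlaender and J.~Nederlof. Subexponential time algorithms for finding small tree and path decompositions. In \emph{Proc. ESA}, 2015.

\bibitem{BZ} H.~L. Bodlaender and T.~C. van der Zanden. Improved lower bounds for graph embedding problems. In \emph{Proc. CIAC}, 2017. arXiv:1610.09130.

\bibitem{BP} M.~Boja\'nczyk and M.~Pilipczuk. Optimizing tree decompositions in MSO. \emph{Log. Methods Comput. Sci.} 18(1), 2022.

\bibitem{Bonnet} \'E.~Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558, 2026.

\bibitem{BH} F.~J. Brandenburg and S.~Herrmann. Graph searching and search time. In \emph{Proc. SOFSEM}, 2006.

\bibitem{DKZ} D.~Dereniowski, W.~Kubiak and Y.~Zwols. Minimum length path decompositions. arXiv:1302.2788, 2013. Journal version: The complexity of minimum-length path decompositions, \emph{J. Comput. Syst. Sci.} 81(8), 2015.

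\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4):634--652, 1998.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4):512--530, 2001.

\bibitem{LMNS} B.~Li, F.~Z. Moataz, N.~Nisse and K.~Suchan. Minimum size tree-decompositions. \emph{Discrete Appl. Math.} 245:109--127, 2018.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. I. Excluding a forest. \emph{J. Combin. Theory Ser. B} 35(1):39--61, 1983.

\bibitem{SZ} L.~J. Schulman and D.~Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. \emph{IEEE Trans. Inform. Theory} 45(7):2552--2557, 1999.

\end{thebibliography}

\end{document}
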